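# Optimization with one faulty agent: On the complexity of resilient Pareto optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $n$ agents with convex costs on $\mathbb R^d$ must choose a common decision, and that up to $b$ of them are faulty. A basic requirement is that the decision minimize some convex combination of the honest costs. When $n>(d+1)b$, there is a decision that does so whichever agents are faulty. Su and Vaidya met this requirement with gradient methods for $d=1$, and it has been open whether it can be met efficiently in higher dimensions.

We show that it cannot, even with one fault among polynomially many agents and with condition numbers arbitrarily close to one. For every fixed $\zeta>0$, inverse-polynomial accuracy requires $\exp(d^{1-\zeta})$ queries. When the costs are given explicitly, the one-fault problem is PPAD-complete. The same results apply to Greenberg's equilibrium for supermajority voting.

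## 1 Introduction

Many learning and control systems fit a single decision to costs that are held by different agents. The usual target is the minimizer of the average cost. But if some agents are *Byzantine*, meaning that they may behave arbitrarily, the honest average cannot be minimized: a fabricated cost looks no different from a real one.

Su and Vaidya (2015) proposed a weaker target. The output must minimize *some* convex combination of the honest costs. Faulty agents may then influence the trade-off among the honest ones, but they cannot force a decision that all honest agents would like to leave. For scalar decisions, trimming the extreme gradients achieves this whenever $n>3b$ (Su and Vaidya, 2016). The extension to general multi-dimensional convex costs has been raised as an open problem (Pirani et al., 2022; Kuwaranancharoen et al., 2024).

The same solution concept appears in voting. A decision is an equilibrium under the quota $n-b$ if no $n-b$ voters all prefer a common alternative. Greenberg (1979) proved that convex preferences admit an equilibrium when $n>(d+1)b$. So the desired point exists, and what remains is a computational question:

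> *Given many well-conditioned convex costs, can we efficiently find a decision that stays nearly Pareto optimal when a few of the costs are removed?*

### 1.1 Main results

Let $f_1,\dots,f_n:\mathbb R^d\to\mathbb R$ be the costs, and let $\mathrm{Pareto}(S)$ be the Pareto set of those indexed by $S$. The *resilient Pareto problem* is:

$$\text{find}\quad x\in\bigcap_{|S|\ge n-b}\mathrm{Pareto}(S). \tag{1}$$

We only ask for a point that is $\varepsilon$-close to each of these sets. We also assume that every Hessian is within $\eta$ of the identity, where $\eta>0$ is as small a constant as we like. The answer to the question is still negative.

1. For any fixed $a$ and $\zeta>0$, and throughout the range $d+1<n/b\le d^a$, randomized algorithms need $\exp(d^{1-\zeta})$ queries to reach a certain accuracy $\varepsilon=1/\mathrm{poly}(d)$ (Theorem 1). This is nearly tight, since exhaustive search uses $\exp(O(d\log d))$ queries.
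2. For explicitly given costs, the problem is PPAD-hard at inverse-polynomial accuracy, and it is PPAD-complete when $b$ is constant (Theorem 2). In particular, the quota $n-1$ is intractable with $n=d^{100}$ voters, while unanimity only requires minimizing one cost.
3. Letting a uniformly random agent decide fails with probability at most $b/n$. Every protocol within the above query budget fails with probability at least $(1-o(1))\,b/n$ (Corollary 1).

The main ingredient is a rule for choosing a nearly largest coordinate of a vector, for which it is hard to find a small ball containing many different choices (Proposition 2).

### 1.2 Related work

Existing multi-dimensional methods change either the assumptions or the target. Gupta and Vaidya (2020) assume that the costs are redundant. Kuwaranancharoen et al. (2024) prove convergence to a bounded region around the honest minimizers. Robust aggregation approximates the honest average up to an error determined by heterogeneity (Allouah et al., 2023). The lower bounds in this literature concern targets that cannot be identified from the reported costs. In contrast, the set in (1) is nonempty and is determined by the reports. We know of no earlier superpolynomial lower bound for finding a point in it.

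When the Hessians are exactly the identity, Pareto sets are convex hulls, and (1) is the problem underlying Byzantine vector consensus (Mendes and Herlihy, 2013; Vaidya and Garg, 2013). One query then reveals the instance. A Radon point is a solution for $b=1$, and a centerpoint is a solution in general. Polynomial-time algorithms for approximate centerpoints are due to Clarkson et al. (1996), Cherapanamjeri (2024), and Dutta and Pisula (2026). A recent preprint gives exact centerpoints in randomized polynomial time (arXiv:2612.17339). Our results show that this tractability is lost under arbitrarily small perturbations of the Hessians.

Our source of hardness is the Euclidean fixed-point problem of Rubinstein (2016), which builds on Hirsch et al. (1989). The closest result to Proposition 2 is the approximate Sperner theorem of Gao et al. (2024). They show that finding even three nearby colors is hard, at a scale that is exponentially small in the number of colors. We allow more colors and obtain an inverse-polynomial scale, which is needed to rule out running times polynomial in $1/\varepsilon$.

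We also use the extractors of Zuckerman (2007), standard sparse recovery, and the idea of finding a heavy item by descending a tree of sketches (Cormode and Muthukrishnan, 2005).

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$ and $t_+=\max\{t,0\}$. Unmarked norms are Euclidean or operator norms. A vector is *$q$-sparse* if it has at most $q$ nonzero entries. Fix $\eta\in(0,1/2]$.

**Assumption 1.** Each cost has the form $f_i(x)=\frac12\|x\|^2-\varphi_i(x)$, where $\varphi_i$ is $C^2$ and satisfies $\|\nabla\varphi_i\|\le1$ and $\|\nabla^2\varphi_i\|\le\eta$ on $\mathbb R^d$.

For a nonempty coalition $S\subset[n]$, let $\Delta(S)$ be the set of probability vectors supported on $S$. For such a vector $\beta$, let $f_\beta=\sum_i\beta_if_i$, and let $x_\beta$ be its minimizer. Strong convexity allows us to describe the Pareto set through the weights (see Miettinen, 1999; Roy et al., 2023):

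$$\mathrm{Pareto}(S)=\{x_\beta:\beta\in\Delta(S)\}.$$

We consider two forms of access to the costs.

- In the *query model*, one query at $x$ returns the values, gradients and Hessians of all $n$ costs. Computation is free.
- In the *explicit model*, the input consists of programs with polynomial time bounds that evaluate the costs and their gradients exactly at rational points. Assumption 1 is a promise.

Hardness in both models will come from the following problem.

**Definition 1 (End-of-Line).** An instance on $h$ bits consists of maps $\mathsf S,\mathsf P:\{0,1\}^h\to\{0,1\}^h$ with $\mathsf P(0)=0\ne\mathsf S(0)$. A solution is a vertex $v$ with $\mathsf P(\mathsf S(v))\ne v$, or with $\mathsf S(\mathsf P(v))\ne v\ne0$. A *call* at $v$ returns $\mathsf S(v)$ and $\mathsf P(v)$.

When the two maps are given by circuits, this problem defines the class PPAD.

## 3 The resilient Pareto problem

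We measure how far $x$ is from being Pareto optimal for $S$ by

$$\sigma_S(x):=\min_{\beta\in\Delta(S)}\|\nabla f_\beta(x)\|.$$

**Definition 2 (Resilience).** A point $x$ is *$(b,\varepsilon)$-resilient* if $\sigma_S(x)\le\varepsilon$ whenever $|S|\ge n-b$.

It would be equally natural to measure the distance to the Pareto set, or the amount that a coalition gains by deviating. These choices are polynomially equivalent.

**Lemma 1 (Meaning of resilience).** *Under Assumption 1, with $\sigma=\sigma_S(x)$,*

$$\tfrac23\sigma\le\mathrm{dist}\big(x,\mathrm{Pareto}(S)\big)\le2\sigma
\qquad\text{and}\qquad
\tfrac13\sigma^2\le\sup_y\min_{i\in S}\big(f_i(x)-f_i(y)\big)\le\sigma^2.$$

The first part of the next statement is Greenberg's theorem in our setting. We give a proof that also yields the second part.

**Proposition 1 (Existence).** *Suppose that Assumption 1 holds and that $n>(d+1)b$. Then the unit ball contains a $(b,0)$-resilient point. For constant $b$, finding a $(b,\varepsilon)$-resilient point in the explicit model is in PPAD.*

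Each $\sigma_S$ is $\frac32$-Lipschitz. Searching a net of the unit ball therefore solves the problem with $(1+3/\varepsilon)^d$ queries.

## 4 Stable selection of a large coordinate

To make a point non-resilient, it is enough to name one agent who must receive positive weight whenever $\nabla f_\beta(x)$ is small. We will arrange for $x_\beta$ to record a search for a large coordinate of $\beta$.

The search must depend continuously on $\beta$, so near a tie it has to keep several candidates. It has room for fewer than $d$ of them. By Sperner's lemma, any rule for choosing a nearly largest coordinate has points near which every candidate is chosen. In this section, we make all points with many nearby choices hard to find.

### 4.1 Removing a constant fraction of the candidates

We use the following result.

**Theorem A (Rubinstein, 2016, Section 3; see also Babichenko and Rubinstein, 2017).** *There are rational constants $L,c_0\ge1$ and $\kappa\in(0,1)$ with the following property. For every End-of-Line instance on $h$ bits and every $k\ge c_0h$, there is an $L$-Lipschitz map $G:[0,1]^k\to[0,1]^k$ for which both of these tasks take polynomial time and $\mathrm{poly}(k)$ calls:*

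1. *evaluating $G$ at a rational point to a requested precision;*
2. *computing a solution of the instance from any rational $u$ with $\|G(u)-u\|\le2\kappa\sqrt k$.*

The original construction has one dimension $k_0=O(h)$. For larger $k$, take $\lfloor k/k_0\rfloor$ copies and use the identity on the remaining coordinates. A small total residual gives a small residual in some copy, so only the constant $\kappa$ changes.

Fix such a map $G$ and set $\alpha:=\kappa^2/2$. A *partition* is a map $\pi:[N]\to[k]\times\{+,-\}$. Its $2k$ fibers, which may be empty, are its *cells*. We use the displacement of $G$ to decide which cell of each pair to shrink.

> **Algorithm 1: the thinning map $\Theta_\pi$**
>
> **Input:** a nonzero vector $y\in\mathbb R^N_{\ge0}$.
>
> 1. Set $\bar y=\sqrt k\,y/\|y\|$. Let $r_{j,\pm}$ be the norm of $\bar y$ on the cell $(j,\pm)$.
> 2. Let $u_j$ be the projection of $\frac12+r_{j,+}-r_{j,-}$ onto $[0,1]$.
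> 3. Set $D=G(u)-u$ and $t_{j,\pm}=4\kappa^{-2}(\pm D_j)_+$.
> 4. On each cell with $r_{j,\pm}>0$, multiply $\bar y$ by $(1-t_{j,\pm}/r_{j,\pm})_+$. Return the result.

**Lemma 2 (Thinning).** *There is an absolute integer constant $L_1$ such that, for nonzero $y,y'\ge0$:*

- *(a) $\operatorname{supp}\Theta_\pi(y)\subset\operatorname{supp}y$ and $\|\Theta_\pi(y)\|\ge\sqrt k/5$;*
- *(b) $\|\Theta_\pi(y)-\Theta_\pi(y')\|\le L_1\|y-y'\|$ whenever $\|y\|\ge\sqrt k/5$;*
- *(c) if $\|G(u)-u\|>\kappa\sqrt k$, then $\Theta_\pi(y)$ vanishes on at least $\alpha k$ cells.*

### 4.2 Removing almost all candidates

Since $L_1$ is a constant, we can compose $O(\log N)$ thinning maps and keep a polynomial Lipschitz constant. With suitable partitions, this many rounds leave very few candidates.

**Definition 3 (Dispersing family).** Partitions $\pi_1,\dots,\pi_T$ are *$s$-dispersing* if every $U\subset[N]$ with $|U|>s$ is disjoint from fewer than $\alpha k$ cells of some $\pi_t$.

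**Lemma 3 (Short dispersing families).**

- *(a) For all $N\ge2$ and $k\ge1$, there is an $s$-dispersing family with $s=O(k)$ and $T=O(\log N)$.*
- *(b) For fixed $\xi\in(0,1)$ and large $N$, one can construct in time $\mathrm{poly}(N)$ an $s$-dispersing family with $k=\Theta(N^{\xi/2})$, $s=O(N^\xi)$ and $T=O_\xi(\log N)$.*

**Proposition 2 (Stable selection).** *Given $G$ and an $s$-dispersing family, set $\rho:=1/(40NL_1^T)$. There is a map $\lambda:\mathbb Q^N\to[N]$ such that*

$$z_{\lambda(z)}>\max_vz_v-1\qquad\text{for all }z. \tag{2}$$

*Call $z\in\mathbb Q^N$ **crowded** if $\lambda$ takes more than $s$ values within $\ell_\infty$-distance $\rho$ of $z$. A solution of the End-of-Line instance can be computed from any crowded point. Both this computation and the evaluation of $\lambda$ take polynomial time and $T\cdot\mathrm{poly}(k)$ calls.*

## 5 Costs that search their own weights

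We now build $N$ costs whose weighted minimizers carry out the search. Two standard tools are needed. The first stores a sparse vector in few coordinates.

**Lemma 4 (Sparse recovery).** *For $N\ge2$ and $q\ge1$, there are a matrix $A\in\{-1,0,1\}^{p\times N}$ and a map $\mathrm{Dec}:\mathbb Q^p\to\mathbb Q^N$ such that*

$$\|\mathrm{Dec}(w)-\nu\|_\infty\le4\|w-A\nu\|_\infty\qquad\text{for all }w\text{ and all $q$-sparse }\nu\ge0. \tag{3}$$

*One may take either (a) $p=O(q\log N)$, or (b) $p=O(q^2\log^2N)$ with $A$ and $\mathrm{Dec}$ computable in polynomial time.*

The second turns a discrete choice into a smooth one.

**Lemma 5 (Smoothing).** *Let $\Lambda:\mathbb Q^p\to[N]$ be any map, and let $\tau\in(0,1]$ be rational. There is a $C^2$ map $W:\mathbb R^p\to\Delta([N])$ with the following properties.*

- *(a) Each $w$ determines a set $\mathcal N(w)$ of $p+1$ rational points within $\ell_\infty$-distance $\tau$ of $w$, and $\operatorname{supp}W(w)\subset\Lambda(\mathcal N(w))$.*
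- *(b) For every $v$, we have $\|\nabla W_v\|\le M$ and $\|\nabla^2W_v\|\le M^2$. Here $M:=C_1p^3/\tau$, and $C_1\ge1$ is an absolute integer constant.*
- *(c) The values of $\Lambda$ on $\mathcal N(w)$ determine $W$ and its first two derivatives at $w$. For rational $w$, these and $\mathcal N(w)$ can be computed exactly in polynomial time.*

### 5.1 The construction

Fix a depth $m\ge1$ and let $K=\lceil N^{1/m}\rceil$. For $1\le\ell\le m$, split $[N]$ into consecutive *groups* of length $K^{m-\ell}$, the last of which may be shorter. Let $v_\ell(i)$ be the first element of the level-$\ell$ group containing $i$. There are at most $K$ groups at level one, each group splits into at most $K$ groups at the next level, and $v_m(i)=i$.

Take $\lambda$, $s$ and $\rho$ from Proposition 2. Apply Lemma 4 with $q:=sK$, and denote the columns of $A$ by $A_v$. Define

$$\theta:=\tfrac12(2q)^{-m},\qquad\tau:=\frac{\rho\theta}{16},\qquad\Lambda(c):=\lambda\big(\mathrm{Dec}(c)/\theta\big).$$

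Let $W$ and $M$ be given by Lemma 5, and set

$$\delta:=\frac{\eta}{10pM},\qquad\varepsilon_*:=\tfrac12\tau\delta^m.$$

We also need a cutoff. Let $\chi:\mathbb R\to\mathbb R$ be odd, with $\chi'=1$ on $[0,2]$. Let $\chi'$ fall to zero on $[2,2+3/\eta]$ along a rescaled copy of $1-3t^2+2t^3$, and stay zero afterwards. Then $\chi$ is $C^2$, with $|\chi|\le3/\eta$, $0\le\chi'\le1$ and $|\chi''|\le\eta/2$. We apply $\chi$ coordinatewise.

Suppose that $d\ge mp$. Divide the first $mp$ coordinates of $x$ into blocks $x_1,\dots,x_m\in\mathbb R^p$, and write $w_\ell=x_\ell/\delta^\ell$. The costs are $f_i(x)=\frac12\|x\|^2-\varphi_i(x)$ for $i\in[N]$, where

$$\varphi_i(x):=\sum_{\ell=1}^m\delta^{2\ell}\,\omega_{i,\ell}\,\big\langle A_{v_\ell(i)},\chi(w_\ell)\big\rangle,
\qquad
\omega_{i,\ell}:=\begin{cases}1&\ell=1,\\W_{v_{\ell-1}(i)}(w_{\ell-1})&\ell>1.\end{cases} \tag{4}$$

**Lemma 6 (Regularity).** *The costs defined by (4) satisfy Assumption 1.*

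### 5.2 An indispensable agent

At $x_\beta$, the first block stores the total weights of the level-one groups. The map $W$ reads this block and selects a few heavy groups. The second block stores the weights of their subgroups, and so on. The powers of $\delta$ keep later blocks from disturbing earlier ones. The search can fail only if too many groups are selected at once.

**Definition 4 (Revealing point).** A point $x$ is *revealing* if $\mathrm{Dec}(c)/\theta$ is crowded for some $\ell\in[m]$ and some $c\in\mathcal N(w_\ell)$.

A revealing point solves the End-of-Line instance: run the procedure of Proposition 2 on all $m(p+1)$ candidates and check the outputs.

**Proposition 3 (An indispensable agent).** *If $x$ is not revealing, then there is an $i\in[N]$ such that $\sigma_{[N]\setminus\{i\}}(x)>\varepsilon_*$.*

## 6 Hardness of resilience

By Proposition 3, every $(1,\varepsilon_*)$-resilient point is revealing. When the depth $m$ is constant, $\varepsilon_*$ is inverse-polynomial. Larger values of $b$ are handled by giving the same cost to several agents.

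**Theorem 1 (Query complexity).** *Fix an integer $a\ge2$ and $\zeta\in(0,1)$. There are constants $C,d_0$ such that the following holds for all $d\ge d_0$, all $\eta\in(0,1/2]$, and all integers $n,b\ge1$ with $d+1<n/b\le d^a$.*

*Let $\varepsilon=(\eta/d)^C$. There is a distribution over $n$-tuples of costs satisfying Assumption 1 on which every randomized algorithm with at most $\exp(d^{1-\zeta})$ queries finds a $(b,\varepsilon)$-resilient point with probability at most $\exp(-d^{1-\zeta})$.*

**Theorem 2 (Computational complexity).** *Fix an integer $a\ge2$ and a rational $\eta\in(0,1/2]$. Let $n=n(d)$ and $b=b(d)\ge1$ be computable in time $\mathrm{poly}(d)$, with $(d+1)b<n\le d^a$ for large $d$. There is a constant $C$ such that finding a $(b,d^{-C})$-resilient point under Assumption 1 is PPAD-hard. If $b$ is constant, the problem is PPAD-complete.*

A deterministic protocol must output a resilient point whenever all agents follow it, because any $b$ of them might hold fabricated costs. A randomized protocol only needs to succeed with good probability against each fixed set of faults.

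One such protocol has a trusted coordinator draw a random agent, who then minimizes its own cost with $O(\log(1/\varepsilon))$ queries. This fails with probability at most $b/n$. Within the budget of Theorem 1, nothing does asymptotically better.

**Corollary 1 (Random dictatorship is asymptotically optimal).** *In the setting of Theorem 1, consider a protocol that produces a common output $x$ using at most $\exp(d^{1-\zeta})$ queries in total. It may use randomness, unlimited communication and a trusted coordinator. There are costs satisfying Assumption 1 and a set of at most $b$ faulty agents for which the honest coalition $H$ satisfies*

$$\Pr\big[\sigma_H(x)>\varepsilon\big]\ \ge\ \frac{1-\exp(-d^{1-\zeta})}{\lceil n/b\rceil}\ =\ \big(1-O(1/d)\big)\frac bn.$$

*The faulty agents can achieve this while following the protocol.*

## 7 Conclusion

The scalar guarantee of Su and Vaidya has no extension to $\mathbb R^d$ with query complexity polynomial in $n$, $d$ and $1/\varepsilon$. One fault is enough, and neither near-perfect conditioning nor a polynomial surplus of honest agents helps. Our hard costs are not quadratic, and the exponent $C$ grows with $a$. The complexity for quadratic costs, and the precise accuracy at which hardness begins, remain open.

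## 8 Proofs and derivations

| Symbol | Meaning |
|---|---|
| $n,b,d$ | numbers of agents, faults and dimensions |
| $N$ | number of costs in the construction (4) |
| $\sigma_S$ | smallest norm of a weighted gradient of the coalition $S$ |
| $G,k,\kappa$ | hard map, its dimension and its accuracy (Theorem A) |
| $T,s$ | length and threshold of the dispersing family (Definition 3) |
| $\lambda,\rho$ | selection rule and its radius (Proposition 2) |
| $A,p,q$ | sketch matrix, its number of rows and the sparsity (Lemma 4) |
| $W,\tau,M$ | smoothed selection, its scale and its derivative bound (Lemma 5) |
| $m,K,v_\ell(i)$ | depth, branching and group labels (Section 5.1) |

### 8.1 The resilient Pareto problem

Let $C_S(x)=\operatorname{conv}\{\nabla f_i(x):i\in S\}$, and let $g_S(x)$ be its point of least norm. Thus $-g_S$ is the common descent direction of Fliege and Svaiter (2000). We have $\|g_S\|=\sigma_S$ and

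$$\langle g_S,z\rangle\ge\|g_S\|^2\qquad\text{for all }z\in C_S. \tag{5}$$

**Proof of Lemma 1.** The Hessian of $f_\beta$ lies between $\frac12I$ and $\frac32I$. Hence

$$\tfrac12\|x-x_\beta\|\le\|\nabla f_\beta(x)\|\le\tfrac32\|x-x_\beta\|.$$

Minimizing over $\beta$ gives the first claim.

For the second claim, every $y$ and every $\beta\in\Delta(S)$ satisfy

$$\min_{i\in S}\big(f_i(x)-f_i(y)\big)\le f_\beta(x)-f_\beta(x_\beta)\le\|\nabla f_\beta(x)\|^2.$$

Conversely, by smoothness and (5), the point $y=x-\frac23g_S(x)$ lowers each cost in $S$ by at least $\frac23\sigma^2-\frac13\sigma^2$. ∎

**Proof of Proposition 1.** Let $V(x)$ be the average of $g_S(x)$ over all $S$ of size $n-b$. Any $d+1$ such coalitions have a common member, because $(d+1)b<n$. By Helly's theorem, some point $z$ lies in every $C_S(x)$, and $\|z\|\le\|x\|+1$. Averaging (5) gives

$$\max_S\sigma_S(x)^2\le\binom nb\,(\|x\|+1)\,\|V(x)\|. \tag{6}$$

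Next, the sets $C_S(x)$ and $C_S(x')$ are at Hausdorff distance at most $e:=\frac32\|x-x'\|$. Let $g,g'$ be their points of least norm. Inequality (5) gives $\langle g,g-g'\rangle\le e\|g\|$ and $\langle g',g'-g\rangle\le e\|g'\|$. Adding these,

$$\|g-g'\|^2\le e\,(\|g\|+\|g'\|).$$

So $V$ is $\frac12$-Hölder on $[-1,1]^d$, with a constant polynomial in $d$.

The point $x-V(x)$ is a convex combination of the vectors $\nabla\varphi_i(x)$, so it lies in the unit ball. Brouwer's theorem gives a zero of $V$ in that ball. By (6), this zero is $(b,0)$-resilient.

For constant $b$, we can evaluate $V$ exactly by solving polynomially many convex quadratic programs. Finding a point of small displacement is in PPAD for polynomial-time self-maps of a cube with such a modulus of continuity (Etessami and Yannakakis, 2010). By (6), a displacement of $\varepsilon^2/\mathrm{poly}(n,d)$ suffices. ∎

### 8.2 Stable selection

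**Proof of Lemma 2.** (a) The inclusion of supports is immediate.

If $D_j>0$, then $u_j<1$, so $r_{j,-}>r_{j,+}-\frac12$. In this case the cell $(j,-)$ is unchanged. The case $D_j<0$ is symmetric, and if $D_j=0$, both cells are unchanged. Thus each pair keeps a cell of norm at least $R_j-\frac12$, where $R_j=\max\{r_{j,+},r_{j,-}\}$. Since $\|r\|^2=k$, we have $\|R\|\ge\sqrt{k/2}$. Therefore

$$\|\Theta_\pi(y)\|\ge\sqrt{k/2}-\tfrac12\sqrt k\ge\sqrt k/5.$$

(b) Normalization gives

$$\|\bar y-\bar y'\|\le2\sqrt k\,\frac{\|y-y'\|}{\|y\|}\le10\|y-y'\|.$$

The maps $\bar y\mapsto r\mapsto u\mapsto D\mapsto t$ have Lipschitz constants at most $1$, $\sqrt2$, $L+1$ and $4\kappa^{-2}$, respectively.

On a cell with threshold $t$, Step 4 is the proximal map of $t\|\cdot\|$. It is nonexpansive in the vector and $1$-Lipschitz in $t$. Hence

$$\|\Theta_\pi(y)-\Theta_\pi(y')\|\le\|\bar y-\bar y'\|+\|t-t'\|,$$

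and any integer $L_1\ge10\big(1+4\sqrt2\,\kappa^{-2}(L+1)\big)$ works.

(c) Let $J=\{j:|D_j|\ge\kappa/2\}$. Since $|D_j|\le1$, we have

$$\kappa^2k<\|D\|^2\le|J|+\kappa^2k/4.$$

So $|J|>3\kappa^2k/4$. Each $j\in J$ has a cell whose threshold is at least $2/\kappa$. Since $\|r\|^2=k$, at most $\kappa^2k/4$ cells have norm greater than $2/\kappa$. The output therefore vanishes on at least $\kappa^2k/2=\alpha k$ cells. ∎

**Proof of Lemma 3.** (a) Let $T=\lceil(4/\alpha)\ln N\rceil$ and $s=\lceil8k/\alpha\rceil$. Choose all values $\pi_t(v)$ independently and uniformly.

The family fails only if some $s+1$ elements avoid a set of at least $\alpha k$ cells in every partition. A union bound over the sets of cells and the elements bounds this probability by

$$2^{2kT}N^{s+1}(1-\alpha/2)^{T(s+1)}\le\exp\big(2kT-\alpha T(s+1)/4\big)<1.$$

(b) Let $r=\lceil\log_2N\rceil$ and regard $[N]$ as a subset of $\{0,1\}^r$. For fixed $\xi$ and $\alpha$, Zuckerman (2007, Theorem 1.2) gives a polynomial-time strong extractor

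$$E:\{0,1\}^r\times[T]\to\{0,1\}^{\lfloor\xi r/2\rfloor},\qquad T=O(r).$$

It has the following property. If $v$ is uniform on a set of size at least $2^{\xi r}$, and $t$ is independent and uniform on $[T]$, then $(t,E(v,t))$ is within total variation distance $\alpha/4$ of uniform.

Set $2k=2^{\lfloor\xi r/2\rfloor}$, $s=\lceil2^{\xi r}\rceil$ and $\pi_t=E(\cdot,t)$. If a set of more than $s$ elements missed $\alpha k$ cells of every partition, that distance would be at least $\alpha/2$, a contradiction. ∎

**Proof of Proposition 2.** For $z\in\mathbb R^N$, define

$$y^0_v=\sqrt k\,\big(z_v-\max_{v'}z_{v'}+1\big)_+,\qquad y^t=\Theta_{\pi_t}(y^{t-1}),\qquad\Psi(z)=y^T.$$

We have $\|y^0\|\ge\sqrt k$. By Lemma 2(a), every iterate has norm at least $\sqrt k/5$. So the largest entry of $\Psi(z)$ is at least $4\mu$, where $\mu:=\sqrt{k/N}/20$.

Fix a deterministic procedure that computes $y^0$ and each thinning step with error at most $\mu/((T+1)L_1^T)$, using nonnegative rational vectors. By Lemma 2(b), it approximates $\Psi(z)$ to within $\mu$. Let $\lambda(z)$ be the first index at which this approximation is largest. Then

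$$\Psi(z)_{\lambda(z)}\ge2\mu. \tag{7}$$

In particular, $\lambda(z)\in\operatorname{supp}\Psi(z)\subset\operatorname{supp}y^0$, which proves (2).

Now suppose that $\|z'-z\|_\infty\le\rho$. The two initial vectors differ by at most $2\sqrt{kN}\rho$. By Lemma 2(b),

$$\|\Psi(z)-\Psi(z')\|\le2\sqrt{kN}\,L_1^T\rho=\mu.$$

Applying (7) at $z'$ shows that $\lambda(z')\in\operatorname{supp}\Psi(z)$.

Hence, if $z$ is crowded, then $\operatorname{supp}\Psi(z)$ has more than $s$ elements. It therefore misses fewer than $\alpha k$ cells of some $\pi_t$, and so does the larger set $\operatorname{supp}y^t$. By Lemma 2(c), the point $u$ used in round $t$ satisfies $\|G(u)-u\|\le\kappa\sqrt k$.

To recover a solution, approximate the $T$ points $u$ to within $\kappa/(L+1)$ by rational points of the cube. One of them has residual at most $2\kappa\sqrt k$. Apply Theorem A to each and check the outputs. Both procedures use Theorem A $O(T)$ times. ∎

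### 8.3 The hard costs

Write $\odot$ for the coordinatewise product. Differentiating (4) gives

$$\nabla_{x_\ell}\varphi_i=\delta^\ell\Big(\omega_{i,\ell}\,\chi'(w_\ell)\odot A_{v_\ell(i)}+E_{i,\ell}\Big), \tag{8}$$

where $E_{i,m}=0$ and, for $\ell<m$,

$$E_{i,\ell}=\delta^2\big\langle A_{v_{\ell+1}(i)},\chi(w_{\ell+1})\big\rangle\,\nabla W_{v_\ell(i)}(w_\ell).$$

The inner product is at most $3p/\eta$ in absolute value, and $M\ge1/\tau$. Hence

$$\|E_{i,\ell}\|\le\frac{3pM\delta^2}{\eta}=\frac{3\eta}{100pM}\le\frac\tau2. \tag{9}$$

**Proof of Lemma 6.** The function $\varphi_i$ is $C^2$, and $0\le\omega_{i,\ell}\le1$. By (8) and (9),

$$\|\nabla\varphi_i\|\le\sum_{\ell\ge1}\delta^\ell(\sqrt p+1)\le4\delta\sqrt p\le1.$$

The Hessian is block tridiagonal. Its $\ell$th diagonal block has two contributions. The $\ell$th term of (4) contributes a diagonal matrix of norm at most $\sup|\chi''|\le\eta/2$. The next term contributes a matrix of norm at most $\delta^2(3p/\eta)M^2\le3\eta/100$.

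Each off-diagonal block has norm at most $\delta M\sqrt p\le\eta/10$. Adding the three block diagonals,

$$\|\nabla^2\varphi_i\|\le\frac\eta2+\frac{3\eta}{100}+\frac{2\eta}{10}<\eta.\qquad∎$$

**Proof of Proposition 3.** Let $U_\ell=\Lambda(\mathcal N(w_\ell))$. These sets are nonempty and depend only on $x$. Let $\beta\in\Delta([N])$ be any vector with $\|\nabla f_\beta(x)\|\le\varepsilon_*$. We will show that $\beta_i>0$ for every $i\in U_m$. Any element of $U_m$ then has the required property.

*Step 1: each block is a sketch.* Let $e_v$ denote the standard basis vectors, and define

$$\nu^\ell:=\sum_{i\in[N]}\beta_i\,\omega_{i,\ell}\,e_{v_\ell(i)}.$$

This vector is nonnegative and $\|\nu^\ell\|_1\le1$, so $\|A\nu^\ell\|_\infty\le1$. Divide the $\ell$th block of $\nabla f_\beta(x)$ by $\delta^\ell$. By (8) and (9),

$$\big\|w_\ell-\chi'(w_\ell)\odot A\nu^\ell\big\|_\infty\le\frac{\varepsilon_*}{\delta^\ell}+\frac\tau2\le\tau.$$

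It follows that $\|w_\ell\|_\infty\le2$, so every entry of $\chi'(w_\ell)$ equals one. Thus

$$\|w_\ell-A\nu^\ell\|_\infty\le\tau. \tag{10}$$

*Step 2: the selected groups are few and heavy.* Let $\gamma_\ell=(2q)^{-\ell}$, and let $B_\ell(v)=\sum_{i:\,v_\ell(i)=v}\beta_i$. We prove by induction on $\ell$ that

$$|U_\ell|\le s\qquad\text{and}\qquad B_\ell(v)\ge\gamma_\ell\quad\text{for all }v\in U_\ell. \tag{11}$$

First, $\nu^\ell$ is $q$-sparse and $\|\nu^\ell\|_1\ge\gamma_{\ell-1}$. For $\ell=1$, it is a probability vector with at most $K$ nonzero entries. For $\ell>1$, the probability vector $W(w_{\ell-1})$ is supported on $U_{\ell-1}$. By (11) at the previous level, $\nu^\ell$ has at most $sK=q$ nonzero entries, and

$$\|\nu^\ell\|_1=\sum_vW_v(w_{\ell-1})\,B_{\ell-1}(v)\ge\gamma_{\ell-1}.$$

In either case, $\max_v\nu^\ell_v\ge\gamma_{\ell-1}/q=2\gamma_\ell$.

Next, let $c\in\mathcal N(w_\ell)$. By (10), we have $\|c-A\nu^\ell\|_\infty\le2\tau$. So (3) gives

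$$\|\mathrm{Dec}(c)-\nu^\ell\|_\infty\le8\tau. \tag{12}$$

The points $\mathrm{Dec}(c)/\theta$ are therefore within $16\tau/\theta=\rho$ of each other. None is crowded, because $x$ is not revealing. Hence $|U_\ell|\le s$.

Finally, let $v=\Lambda(c)$. Combining (2) and (12),

$$B_\ell(v)\ \ge\ \nu^\ell_v\ \ge\ \max_{v'}\nu^\ell_{v'}-\theta-16\tau\ \ge\ 2\gamma_\ell-2\theta\ \ge\ \gamma_\ell,$$

where we used $16\tau\le\theta$ and $2\theta=\gamma_m$. This proves (11).

At level $m$, the groups are single agents. So $\beta_i=B_m(i)\ge\gamma_m>0$ for every $i\in U_m$. ∎

### 8.4 Hardness of resilience

Throughout this section, let $N=\lceil n/b\rceil$, so that $d+2\le N\le d^a$. Split the agents into $N$ fixed nonempty classes of size at most $b$, and give every agent in class $i$ the cost $f_i$ from (4). Let $H_i$ be the complement of class $i$.

Repeating a cost does not change the convex hull of the gradients. So Proposition 3 gives

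$$x\text{ is not revealing}\quad\Longrightarrow\quad\sigma_{H_i}(x)>\varepsilon_*\text{ for some }i\in[N]. \tag{13}$$

In both proofs below, $m$ is constant, $T=O(\log d)$, and $k,q,p\le\mathrm{poly}(d)$. Then $1/\rho$, $1/\theta$, $1/\tau$ and $M$ are all $d^{O(1)}$. Consequently, for a constant $C$ independent of $\eta$,

$$\varepsilon_*\ge\eta^md^{-O(1)}\ge(\eta/d)^C. \tag{14}$$

**Proof of Theorem 1.** Set $m=\lceil4a/\zeta\rceil$, $k=\lceil d^{1-\zeta/2}\rceil$ and $h=\lfloor k/c_0\rfloor$. Use Lemmas 3(a) and 4(a). Then $K\le2d^{\zeta/4}$ and $q=O(d^{1-\zeta/4})$. So $mp=O(d^{1-\zeta/4}\log d)$, which is at most $d$ for large $d$.

Let the End-of-Line instance be a uniformly random Hamiltonian path on $\{0,1\}^h$ that starts at $0$. Its only solution is its last vertex.

After $j$ calls that miss this vertex, the revealed edges form at least $2^h-2j$ disjoint paths, counting single vertices. Conditionally on the answers, the paths not containing $0$ appear in uniformly random order. Any given vertex is therefore last with probability at most $1/(2^h-2j-1)$. Hence an algorithm with $J\le2^h/4$ calls outputs the solution with probability at most $4(J+1)2^{-h}$.

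By Lemma 5(c), a query to the costs can be answered with at most $m(p+1)$ evaluations of $\lambda$. This takes $\mathrm{poly}(d)$ calls. A revealing output yields the solution with $\mathrm{poly}(d)$ further calls. Thus, for an algorithm with at most $\exp(d^{1-\zeta})$ queries and for large $d$,

$$\Pr[\text{the output is revealing}]\le\mathrm{poly}(d)\,\exp(d^{1-\zeta})\,2^{-h}\le\exp(-d^{1-\zeta}). \tag{15}$$

Since $|H_i|\ge n-b$, the theorem follows from (13), (14) and Lemma 6. ∎

**Proof of Theorem 2.** Set $m=8a$ and $\xi=1/(8a)$. Use Lemmas 3(b) and 4(b). Then $s$ and $K$ are both $O(d^{1/8})$. So $mp=O(d^{1/2}\log^2d)$, which is at most $d$ for large $d$. Also, $k=\Omega(d^{\xi/2})$.

Given End-of-Line circuits on $h$ bits, choose $d=\mathrm{poly}(h)$ large enough that $k\ge c_0h$. The partitions and the matrix $A$ can be constructed in polynomial time. The maps $\mathrm{Dec}$ and $\lambda$ run in deterministic polynomial time. By Lemma 5(c), the costs and their gradients can be evaluated exactly in polynomial time, and by Lemma 6 they satisfy the promise.

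By (13), every $(b,\varepsilon_*)$-resilient point is revealing, so it yields an End-of-Line solution in polynomial time. As $\eta$ is fixed, (14) gives $\varepsilon_*\ge d^{-C}$ after increasing $C$. Membership in PPAD for constant $b$ is Proposition 1. ∎

**Proof of Corollary 1.** Run the protocol on the distribution of Theorem 1, with every agent following it. This run is a query algorithm. By (13), (14) and (15),

$$\sum_{i\in[N]}\Pr\big[\sigma_{H_i}(x)>\varepsilon\big]\ge1-\exp(-d^{1-\zeta}).$$

So for some $i$ and some fixed instance, the probability that $\sigma_{H_i}(x)>\varepsilon$ is at least $1/N$ times the right-hand side. Declare class $i$ faulty, and let its members follow the protocol with the cost $f_i$. This does not change the distribution of the output. Finally, $n/b>d+1$ gives $N\le(1+1/d)\,n/b$. ∎

### 8.5 Auxiliary lemmas: recovery and smoothing

**Proof of Lemma 4.** (a) If $2q\ge N$, take $A$ and $\mathrm{Dec}$ to be the identity. Otherwise, we use the restricted isometry property of random sign matrices (Baraniuk et al., 2008). It gives $A\in\{\pm1\}^{p\times N}$ with $p=O(q\log N)$ such that $\|Az\|\ge\frac12\sqrt p\,\|z\|$ for all $2q$-sparse $z$. For these vectors, $\|z\|_\infty\le2\|Az\|_\infty$.

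Let $\mathrm{Dec}(w)$ be a $q$-sparse vector $\nu'$ minimizing $\|w-A\nu'\|_\infty$. It can be chosen rational, since each support gives a linear program. Then

$$\|\nu'-\nu\|_\infty\le2\|A(\nu'-\nu)\|_\infty\le4\|w-A\nu\|_\infty.$$

(b) We use the code of Kautz and Singleton (1964). Let $r=\lceil\log_2N\rceil$ and choose a prime $P\in(qr,2qr]$. Assign to the columns $v\in[N]$ distinct polynomials $F_v$ over $\mathbb F_P$ of degree less than $r$. Index the rows by $(t,t')\in\mathbb F_P^2$. The entry is one if $F_v(t)=t'$, and zero otherwise.

Define $\mathrm{Dec}(w)_v=\min_tw_{(t,F_v(t))}$. This map is $1$-Lipschitz in $\ell_\infty$.

Let $\nu\ge0$ be $q$-sparse. For $w=A\nu$, every entry in this minimum is at least $\nu_v$. The other polynomials in the support of $\nu$ agree with $F_v$ at fewer than $qr<P$ points in total, so some entry equals $\nu_v$. Thus $\mathrm{Dec}(A\nu)=\nu$, and (3) follows. ∎

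**Proof of Lemma 5.** By rescaling, assume $\tau=1$. We use the classical covering by shifted grids. Consider the $p+1$ lattices

$$\mathbb Z^p+\tfrac j{p+1}(1,\dots,1),\qquad j=0,\dots,p.$$

Let $\mathcal N(w)$ consist of the nearest point to $w$ in each lattice, with ties rounded down.

Choose an even, piecewise polynomial $C^2$ function $\psi:\mathbb R\to[0,1]$ with rational coefficients. We require that $\psi(t)=1$ for $|t|\le\frac12-\frac1{2(p+1)}$, that $\psi(t)=0$ for $|t|\ge\frac12$, and that $|\psi'|=O(p)$ and $|\psi''|=O(p^2)$. For a lattice point $c$, let $\psi_c(w)=\prod_i\psi(w_i-c_i)$. Summing over all points of all the lattices, define

$$Z=\sum_c\psi_c,\qquad Z_v=\sum_{c:\,\Lambda(c)=v}\psi_c,\qquad W_v=Z_v/Z.$$

Only the points $c\in\mathcal N(w)$ contribute to these sums, or to their first two derivatives, at $w$.

We claim that $Z\ge1$. Along each axis, the boundaries of the unit cubes centered at the lattice points form a progression with step $1/(p+1)$. So each coordinate of $w$ is at distance less than $\frac1{2(p+1)}$ from a boundary for at most one lattice. There are $p$ coordinates and $p+1$ lattices, so some lattice is not excluded. Its nearest point has $\psi_c(w)=1$. Thus $W$ is well defined and $C^2$, and (a) and (c) hold.

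For (b), each $\psi_c$ has gradient of norm $O(p^{3/2})$ and Hessian of norm $O(p^3)$. So $Z$ and $Z_v$ have gradients of norm $O(p^{5/2})$ and Hessians of norm $O(p^4)$. Since $Z\ge1$ and $0\le W_v\le1$, the quotient rule gives $\|\nabla W_v\|=O(p^{5/2})$ and $\|\nabla^2W_v\|=O(p^5)$. Restoring the scale multiplies these bounds by $1/\tau$ and $1/\tau^2$. ∎
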